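\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Large solutions to semilinear elliptic equations:\\
an iterated logarithm threshold for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study large (boundary blow-up) solutions of $-\Delta u+H(x)u^p=0$, $p>1$, in a smooth bounded domain $\Omega\subset\R^N$. The potential $H$ decreases towards $\partial\Omega$ along the normals and may oscillate arbitrarily in the tangential directions. Let $d$ be the distance to $\partial\Omega$ and $\delta$ the largest difference of two principal curvatures at a point of $\partial\Omega$. In the class $H\geq\exp(-\gamma d^{-1}\ln\ln d^{-1})$ we prove that the large solution is unique if $\gamma\delta$ is small, and that there can be a continuum of large solutions if $\gamma\delta$ is large. So the threshold for uniqueness is an iterated logarithm, and not the Dini condition conjectured by Shishkov. For $N\geq3$, uniqueness holds for all monotone potentials exactly when $\partial\Omega$ consists of spheres. The uniqueness proof needs no boundary barrier, and it extends to Lipschitz domains, variable coefficients and convex nonlinearities.
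\end{abstract}

\section{Introduction and main results}

Two questions are studied here:

\noindent 1) how fast the absorption may vanish at the boundary if the large solution is to remain unique,

\noindent 2) how uniqueness is lost when the absorption vanishes faster.

\noindent The model equation is
\begin{equation}\label{eq}
-\Delta u+H(x)u^p=0\quad\text{in }\Omega\subset\R^N,\qquad N\geq2,\ p>1,
\end{equation}
where $\Omega$ is a bounded domain and $H>0$ in $\Omega$. All solutions are nonnegative and belong to $H^1_{loc}(\Omega)\cap C(\Omega)$. A solution is \emph{large} if
\[
u(x)\to\infty\quad\text{as }d(x):=\operatorname{dist}(x,\partial\Omega)\to0 .
\]

The existence theory is due to Keller \cite{Ke} and Osserman \cite{Os}. For $H=1$, uniqueness was obtained by Loewner and Nirenberg \cite{LN} when $p=\frac{N+2}{N-2}$, and by Bandle and Marcus \cite{BM} for all $p>1$. Their approach is to compute the blow-up rate. It also applies to degenerate potentials with prescribed boundary asymptotics \cite{CR,LG}. For recent work on autonomous nonlinearities see \cite{Kim}.

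Marcus and V\'eron \cite{MV97} replaced asymptotics by local translations of the solution. L\'opez-G\'omez, Maire and V\'eron \cite[Theorem 1.1]{LMV} developed this method and proved uniqueness under two hypotheses. The first is that $H$ decays towards the boundary: near each boundary point it is monotone in a fixed transversal direction. The second is the strong barrier property of \cite{MV03}: for $z\in\partial\Omega$ and small $r$ there is a supersolution, continuous in $\overline\Omega\cap B_r(z)$, which blows up on $\Omega\cap\partial B_r(z)$.

The second hypothesis limits the degeneracy of $H$. Suppose that
\begin{equation}\label{hom}
H(x)\geq h_\omega(d(x)),\qquad h_\omega(s):=\exp\Big(-\frac{\omega(s)}s\Big).
\end{equation}
Shishkov \cite{Sh} constructed strong barriers for nondecreasing $\omega$ which satisfy a mild technical restriction and the Dini condition
\begin{equation}\label{dini}
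\int_0\frac{\omega(s)}{s}\,ds<\infty .
\end{equation}
This condition is sharp for the existence of very singular solutions: if it fails, a point singularity spreads along the boundary \cite{SV,Sh} (see also \cite{MS}). Shishkov conjectured that \eqref{dini} is necessary for uniqueness of the large solution as well.

We show that uniqueness has a different threshold, which depends on the geometry of the boundary. Let $\partial\Omega$ be of class $C^\infty$, with inner unit normal $\mathbf n$ and principal curvatures $\kappa_1,\dots,\kappa_{N-1}$ (positive for a ball). Put
\[
\delta=\delta(\Omega):=\max_{z\in\partial\Omega}\ \max_{i,j}\,\big(\kappa_i(z)-\kappa_j(z)\big).
\]
Let $\mathcal M(\Omega)$ be the class of potentials $H\in C(\overline\Omega)$, positive in $\Omega$, for which there is $\rho_0>0$ such that $t\mapsto H(z+t\mathbf n(z))$ is nondecreasing on $(0,\rho_0)$ for every $z\in\partial\Omega$.

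\begin{theorem}\label{T1}
Let $\Omega\subset\R^N$, $N\geq2$, be a bounded $C^\infty$ domain, and let $p>1$, $\gamma>0$. Consider potentials such that
\begin{equation}\label{ll}
H(x)\geq\exp\Big(-\frac{\gamma}{d(x)}\,\ln\ln\frac1{d(x)}\Big)\quad\text{near }\partial\Omega .
\end{equation}
\begin{itemize}
\item[\rm(i)] If $\gamma\delta<\frac{p-1}{240\,p}$, then for every $H\in\mathcal M(\Omega)$ satisfying \eqref{ll} equation \eqref{eq} has exactly one large solution.
\item[\rm(ii)] If $\gamma\delta\geq320\,p$, then there is $H\in\mathcal M(\Omega)\cap C^\infty(\Omega)$, satisfying \eqref{ll} and vanishing on $\partial\Omega$, for which \eqref{eq} has a continuum of large solutions.
\end{itemize}
\end{theorem}

Thus the critical value of $\gamma$ is comparable to $1/\delta$, with constants that depend only on $p$.

\begin{corollary}\label{C1}
Let $N\geq3$. The large solution of \eqref{eq} is unique for every $H\in\mathcal M(\Omega)$ if and only if each component of $\partial\Omega$ is a sphere.
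\end{corollary}

The uniqueness part holds for a much wider class of equations,
\begin{equation}\label{gen}
-\dv(A(x)\nabla u)+f(x,u)=0\quad\text{in }\Omega .
\end{equation}
We assume that $f(x,r)$ is measurable in $x$, convex and $C^1$ in $r\geq0$, and that
\begin{equation}\label{F}
f(x,0)=0,\qquad h_\omega(d(x))\,r^p\leq f(x,r)\leq C_0(1+r)^q,\qquad 1<p\leq q,
\end{equation}
where $\omega\geq0$ and $h_\omega$ is nondecreasing. Let $\Omega_s:=\{x\in\Omega:d(x)>s\}$. We say that $f$ \emph{decays towards $\partial\Omega$} if there are a Lipschitz vector field $X$ on $\R^N$, with flow $\Phi_t$, and a constant $c_X>0$ such that for all small $t>0$
\begin{equation}\label{X}
\Phi_t(\Omega)\subset\Omega_{c_Xt},\qquad f(\Phi_t(x),r)\geq f(x,r)\quad\forall\,x\in\Omega,\ r\geq0 .
\end{equation}
The field may vanish outside a thin neighbourhood of $\partial\Omega$. Condition \eqref{X} covers the class $\mathcal M(\Omega)$. It also covers continuous $f$ which are locally monotone in fixed directions along which $\partial\Omega$ is a Lipschitz graph, as in \cite{LMV}: one glues these directions by a partition of unity.

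\begin{theorem}\label{T2}
Let $\Omega$ be a bounded Lipschitz domain, and let $A$ be symmetric, uniformly elliptic and Lipschitz continuous. Let $f$ satisfy \eqref{F} and \eqref{X}. There is $c_0>0$, depending only on $A,X,c_X,p,q$, such that if
\begin{equation}\label{test}
\int_0^1e^{-c_0\omega(s)}\,\frac{ds}{s}=\infty,
\end{equation}
then \eqref{gen} has exactly one large solution.
\end{theorem}

\begin{remark}
Condition \eqref{test} holds for all bounded $\omega$, and even for $\omega(s)=o(\ln\ln s^{-1})$. So uniqueness persists far into the range where singularities propagate, and \eqref{dini} is not necessary for it. By Theorem \ref{T1}(ii), $c_0$ cannot be replaced by an arbitrarily small constant.
\end{remark}

\begin{remark}\label{R2}
Theorem 1.1 of \cite{Sh} is worded without a decay hypothesis, and its proof consists in the construction of the barrier. Some structural hypothesis is needed to pass from the barrier to uniqueness, because a lower bound alone, even $H\geq d^\alpha$, is not sufficient. An elementary example is given in Remark \ref{R4}.
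\end{remark}

\begin{remark}
We do not find the exact critical value of $\gamma$. In the plane $\delta=0$, so Theorem \ref{T1}(i) applies for every $\gamma$; we do not know whether a still faster degeneracy can destroy uniqueness there. Sharpness is proved for potentials that are monotone along the normals, and is not claimed for the fixed-direction class of \cite{LMV}.
\end{remark}

In Section 2 we prove the main auxiliary result, Theorem \ref{T3}. It shows how solutions with large boundary data react to a perturbation of the coefficients. In Section 3 we move a large solution by the flow $\Phi_t$. This is the idea of \cite{MV97}, except that the motion is now global and does not preserve the operator. Theorem \ref{T3} controls the resulting error and gives Theorems \ref{T2} and \ref{T1}(i). Section 4 contains the proofs of Theorem \ref{T1}(ii) and Corollary \ref{C1}.

\section{Energy estimates for solutions with large boundary data}

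In this section $\Omega$ is a bounded Lipschitz domain and $f$ satisfies \eqref{F}. Fix $0<d_0<d_1$, and let $\mathcal A$ be the set of measurable symmetric matrices with $d_0I\leq A\leq d_1I$. We write $L_A=-\dv(A\nabla\,\cdot)$ and $|\xi|_A^2=A\xi\cdot\xi$. For matrices, $|\cdot|$ is the operator norm.

We use the comparison principle and the Keller--Osserman estimate in the following form. If $A\in\mathcal A$, $u\geq0$ and $L_Au+bu^p\leq0$ in $B_r(x)$ for a constant $b>0$, then
\begin{equation}\label{KO}
u(x)\leq C(br^2)^{-\frac1{p-1}},\qquad C=C(N,p,d_0,d_1).
\end{equation}
To see this, scale to $b=r=1$ and test with $u\eta^{2(p+1)/(p-1)}$, where $\eta$ is a cut-off function. This bounds $u$ in $L^{p+1}(B_{1/2})$, and the local maximum principle \cite[Theorem 8.17]{GT} gives \eqref{KO}.

For $A\in\mathcal A$ and $m\geq0$, let $u^A_m\in H^1(\Omega)\cap C(\overline\Omega)$ be the solution of \eqref{gen} with
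\[
u^A_m=e^m-1\quad\text{on }\partial\Omega .
\]
Then $u_0^A=0$, and $0\leq u^A_m-u^A_l\leq e^m-e^l$ for $l\leq m$. By \eqref{KO}, these solutions are locally bounded uniformly in $A$ and $m$. As $m\to\infty$ they increase to a large solution $u_{\min}$, which lies below every other large solution.

Fix $\varphi\in C_c^\infty(\Omega)$, $\varphi\geq0$, and introduce the functions
\begin{equation}\label{beta}
\beta_A(m):=\int_\Omega u^A_m\varphi\,dx,\qquad
D_A(m):=\int_0^m\big(\beta_A(m)-\beta_A(l)\big)dl=\int_0^m l\,d\beta_A(l).
\end{equation}
Both are continuous and nondecreasing, and $\beta_A$ is bounded uniformly in $A$ and $m$. Put $c_1:=2q+5$.

\begin{theorem}\label{T3}
Let $K\subset\Omega$ be compact. Let $A,\tilde A\in\mathcal A$ satisfy $|\tilde A-A|\leq\varepsilon d_0$ in $\Omega\setminus K$. Then for all $m\geq0$
\begin{equation}\label{stab}
|\beta_{\tilde A}(m)-\beta_A(m)|\leq\Big(c_1\varepsilon D_A(m)+C\|\tilde A-A\|_{L^\infty(\Omega)}\Big)e^{2c_1\varepsilon m},
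\end{equation}
where $C$ does not depend on $m$, $\varepsilon$, $A$, $\tilde A$.
\end{theorem}

\begin{proof}
Below, $C$ denotes constants independent of $m$ and of the matrices in $\mathcal A$. First fix $A\in\mathcal A$ and $m$, and put
\[
u=u^A_m,\qquad v=1+u\in[1,e^m],\qquad f=f(x,u),\qquad W=f_r(x,u).
\]
Convexity and \eqref{F} give
\begin{equation}\label{W}
0\leq f\leq Wv\leq f(x,u+v)\leq Cv^q .
\end{equation}
Let $G\in H_0^1(\Omega)$ solve the linearized equation
\begin{equation}\label{G}
L_AG+WG=\varphi .
\end{equation}
Since $W\geq0$, we have $0\leq G\leq C$ and $\|\nabla G\|_{L^2}\leq C$. Testing \eqref{G} with $\min(G/\eta,1)$ and letting $\eta\to0$, we see that $\Lambda:=\int(\varphi-WG)\,dx\geq0$.

Regard $\partial\Omega$ as a single point $\partial$. If $\psi$ is bounded and $\psi-c\in H^1_0(\Omega)$ for a constant $c$, we put $\psi(\partial)=c$. For such $\psi$, equation \eqref{G} gives
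\begin{equation}\label{id}
\int\psi\varphi\,dx=\int\big(A\nabla G\cdot\nabla\psi+WG\psi\big)dx+\Lambda\psi(\partial).
\end{equation}
Define a nonnegative measure $\nu$ on $\Omega\cup\{\partial\}$ by
\[
d\nu=(Wv-f)\,G\,dx\quad\text{in }\Omega,\qquad \nu(\{\partial\})=\Lambda e^m .
\]
Since $L_Av=-f$, the choice $\psi=v$ in \eqref{id} shows that the total mass of $\nu$ is $\int v\varphi\,dx\leq C$.

\begin{lemma}\label{L21}
The quantity $\mathcal I:=\int\ln v\,d\nu$ satisfies $\mathcal I\leq2D_A(m)+C$.
\end{lemma}

\begin{proof}
Let $0\leq l\leq m$, $w=u-u^A_l\geq0$ and $\xi=v-2w$. By convexity,
\[
(L_A+W)w=Ww-f(x,u)+f(x,u^A_l)\geq0 .
\]
Hence $(L_A+W)\xi\leq Wv-f$. Test this inequality with $G\min(\xi_+/\eta,1)$ and let $\eta\to0$. We get
\[
\int\big(A\nabla G\cdot\nabla\xi_++WG\xi_+\big)dx\leq\nu(\Omega\cap\{\xi>0\}).
\]
As $\xi_+(\partial)\leq e^m$, identity \eqref{id} yields $\int\xi_+\varphi\,dx\leq\nu\{\xi>0\}$. Subtracting this from the total mass, we obtain
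\[
\nu\{\xi\leq0\}\leq\int(v-\xi_+)\varphi\,dx\leq2\int w\varphi\,dx .
\]
Moreover $\xi=2(1+u_l^A)-v\leq2e^l-v$. Therefore
\[
\nu\{\ln v\geq l+\ln2\}\leq2\big(\beta_A(m)-\beta_A(l)\big).
\]
Integration over $l\in(0,m)$ gives $\int(\ln v-\ln2)_+d\nu\leq2D_A(m)$.
\end{proof}

The next lemma works with the quotient $G/v$, as is done in the construction of Hardy weights in \cite{DFP}.

\begin{lemma}\label{L22}
$\displaystyle\int_\Omega|\nabla u|_A|\nabla G|_A\,dx\leq c_1D_A(m)+C$.
\end{lemma}

\begin{proof}
Put $g=G/v$ and $a=e^{-(q+1)m}$. Testing $L_Av=-f$ with $e^m-v$ and using \eqref{W}, we get
\begin{equation}\label{e1}
a\int|\nabla v|_A^2\,dx=a\int f\,(e^m-v)\,dx\leq C .
\end{equation}
Next take $\psi=v\ln v$ in \eqref{id}, and test $L_Av=-f$ with $G(1+\ln v)$. This gives
\[
0\leq\int v\ln v\,\varphi\,dx=\mathcal I-\int g|\nabla v|_A^2\,dx-\int fG\,dx,
\]
so that
\begin{equation}\label{e2}
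\int g|\nabla v|_A^2\,dx\leq\mathcal I .
\end{equation}
Now take $\psi=v\ell$, where $\ell=\ln(g+a)$. Since $G=gv$, we have
\[
A\nabla G\cdot\nabla(v\ell)=\frac{v^2|\nabla g|_A^2}{g+a}+A\nabla v\cdot\nabla(G\ell).
\]
Therefore \eqref{id} becomes
\[
\int\frac{v^2|\nabla g|^2_A}{g+a}\,dx=\int v\ell\varphi\,dx+\int\ln\frac1{g+a}\,d\nu .
\]
The first term on the right is at most $C$. In the second, the integrand is at most $2(q+1)\ln v$ at the point $\partial$ and on the set $\{g\geq v^{-2(q+1)}\}$. On the rest of $\Omega$ we have $g<1$, and \eqref{W} gives $d\nu\leq Cv^{q+1}g\,dx\leq Cg^{1/2}dx$. This part contributes at most $C$, because $g^{1/2}\ln(1/g)$ is bounded there. Thus
\begin{equation}\label{e3}
\int\frac{v^2|\nabla g|^2_A}{g+a}\,dx\leq2(q+1)\mathcal I+C .
\end{equation}
Finally, $\nabla G=g\nabla v+v\nabla g$, and Young's inequality gives
\[
|\nabla v|_A|\nabla G|_A\leq\frac32(g+a)|\nabla v|_A^2+\frac12\,\frac{v^2|\nabla g|_A^2}{g+a}.
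\]
By \eqref{e1}--\eqref{e3}, the integral of the right-hand side is at most $(q+\frac52)\mathcal I+C$. It remains to apply Lemma \ref{L21}.
\end{proof}

We return to the theorem. We may assume $\varepsilon d_0\leq\|B\|_\infty$, where $B=\tilde A-A$. For $\sigma\in[0,1]$ put $A_\sigma=A+\sigma B\in\mathcal A$, and let $\beta_\sigma$, $D_\sigma$, $u$, $W$, $G$ correspond to $A_\sigma$. Let $u'=u_m^{A_{\sigma'}}$. The function $z=u'-u\in H_0^1(\Omega)$ solves
\[
L_{A_\sigma}z+W'z=(\sigma'-\sigma)\dv(B\nabla u'),\qquad W'=\int_0^1f_r(x,u+\vartheta z)\,d\vartheta\geq0 .
\]
For fixed $m$, this equation and \eqref{e1} give $\|z\|_{H^1}=O(|\sigma'-\sigma|)$. Consequently $W'\to W$ boundedly and in measure as $\sigma'\to\sigma$. Testing with $G$, we obtain
\[
\int z\varphi\,dx=-(\sigma'-\sigma)\int B\nabla u'\cdot\nabla G\,dx+\int(W-W')zG\,dx .
\]
The last term is $o(|\sigma'-\sigma|)$. Hence $\partial_\sigma\beta_\sigma(m)=-\int B\nabla u\cdot\nabla G\,dx$.

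On $\Omega\setminus K$ we estimate this integral by Lemma \ref{L22}. On $K$ we use $\|\nabla u\|_{L^2(K)}\leq C$, which follows from \eqref{KO} and Caccioppoli's inequality. Since $m$ was arbitrary, we obtain
\begin{equation}\label{der}
|\partial_\sigma\beta_\sigma(l)|\leq c_1\varepsilon D_\sigma(l)+C\|B\|_\infty\qquad\forall\,l\geq0 .
\end{equation}
Let $\Psi(\sigma)=\max_{l\leq m}|\beta_\sigma(l)-\beta_0(l)|$. By \eqref{beta}, $D_\sigma(l)\leq D_0(m)+2m\Psi(\sigma)$ for $l\leq m$. So \eqref{der} implies
\[
\Psi(\sigma)\leq c_1\varepsilon D_0(m)+C\|B\|_\infty+2c_1\varepsilon m\int_0^\sigma\Psi(\sigma')\,d\sigma',
\]
and Gronwall's lemma yields \eqref{stab}.
\end{proof}

\section{On the uniqueness of the large solution}

The next lemma uses Theorem \ref{T3} at all scales together. If there were a second large solution, each scale would force a definite increase of the bounded function $\beta_A$.

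\begin{lemma}\label{L31}
Let $u$ be a large solution of \eqref{gen} with $A\in\mathcal A$. Let $K\subset\Omega$ be compact and $\alpha>0$. Suppose that for all small $t>0$ there are $A_t\in\mathcal A$, $w_t\in H^1(\Omega)$ and $m(t)\geq0$ such that
\begin{itemize}
\item[\rm(a)] $|A_t-A|\leq Ct$ in $\Omega$, and $|A_t-A|\leq\alpha d_0t$ in $\Omega\setminus K$;
\item[\rm(b)] $0\leq w_t\leq e^{m(t)}-1$ and $L_{A_t}w_t+f(x,w_t)\leq0$ in $\Omega$;
\item[\rm(c)] $w_t\to u$ locally uniformly as $t\to0$;
\item[\rm(d)] $\displaystyle\int_0\exp\big(-(4q+11)\,\alpha\,t\,m(t)\big)\frac{dt}t=\infty$.
\end{itemize}
Then $u=u_{\min}$.
\end{lemma}

\begin{proof}
Suppose not. Choose $\varphi$ in \eqref{beta} so that $2\eta:=\int(u-u_{\min})\varphi\,dx>0$, and write $m=m(t)$. By (b) and the comparison principle, $w_t\leq u_m^{A_t}$. Also $u^A_m\leq u_{\min}$. For small $t$, property (c) and Theorem \ref{T3} therefore give
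\[
\eta\leq\beta_{A_t}(m)-\beta_A(m)\leq\big(c_1\alpha tD_A(m)+Ct\big)e^{2c_1\alpha tm}.
\]
By \eqref{beta}, $D_A(m)\leq e^{\alpha tm}\int_0^\infty le^{-\alpha tl}d\beta_A(l)$. Since $2c_1+1=4q+11$, we get
\[
\eta\,e^{-(4q+11)\alpha tm(t)}\leq c_1\int_0^\infty\alpha tl\,e^{-\alpha tl}\,d\beta_A(l)+Ct .
\]
Integrate with respect to $dt/t$ over a small interval $(0,t_0)$. By Fubini's theorem, the right-hand side gives at most $c_1\sup\beta_A+Ct_0<\infty$. This contradicts (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $d_0,d_1$ with $2d_0I\leq A\leq\frac12d_1I$. The large solution $u_{\min}$ exists. Let $u$ be any large solution, and put $w_t=u\circ\Phi_t$. The map $\Phi_t$ is bi-Lipschitz and $D\Phi_t=I+O(t)$ a.e. By \eqref{X}, $w_t\in H^1(\Omega)\cap L^\infty(\Omega)$. A change of variables gives
\begin{equation}\label{pull}
\begin{gathered}
L_{\hat A_t}w_t+J_t\,f(\Phi_t(x),w_t)=0,\\
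J_t=\det D\Phi_t,\qquad \hat A_t=J_t\,(D\Phi_t)^{-1}(A\circ\Phi_t)(D\Phi_t)^{-T}.
\end{gathered}
\end{equation}
Fix $C_X$ with $J_t\geq e^{-C_Xt}$, and put $A_t=e^{C_Xt}\hat A_t$. By \eqref{X}, $L_{A_t}w_t+f(x,w_t)\leq0$. Property (a) holds with $K=\emptyset$ and some $\alpha=\alpha(A,X)$, and (c) is clear.

Estimate \eqref{KO} in balls of radius $c_Xt/2$ gives $w_t\leq C\big(t^2h_\omega(c_Xt/2)\big)^{-1/(p-1)}$. Since $t\ln(1/t)$ is bounded, (b) holds with $m(t)$ defined by
\begin{equation}\label{mt}
t\,m(t)=C+\frac{2\,\omega(c_Xt/2)}{(p-1)c_X}.
\end{equation}
Thus (d) follows from \eqref{test} with $c_0=\frac{2(4q+11)\alpha}{(p-1)c_X}$, and $u=u_{\min}$.
\end{proof}

To obtain the dependence on $\delta$, we choose a flow that is nearly conformal on $\partial\Omega$ and then remove the conformal factor.

\begin{proof}[Proof of Theorem \ref{T1}{\rm(i)}]
Here $A=I$, $f=Hr^p$ and $q=p$. Condition \eqref{F} holds with a function $\omega$ equal to $\gamma\ln\ln s^{-1}$ for small $s$. Take $d_0=\frac12$, $d_1=2$ and
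\[
\alpha=\frac{p-1}{60\,p\,\gamma}>4\delta .
\]
Let $\bar\kappa(x)$ be the arithmetic mean of the principal curvatures at the boundary point nearest to $x$. Put
\[
X=\chi(d)\,(1-\bar\kappa d)\,\nabla d ,
\]
where $\chi\geq0$ is smooth, equals $1$ near $0$ and has small support. Extend $X$ smoothly to $\R^N$. Its flow moves points of $\Omega$ inwards along the normals, so \eqref{X} holds with $c_X=\frac12$. On $\partial\Omega$ the matrix $DX$ is symmetric, with eigenvalues $-\bar\kappa,-\kappa_1,\dots,-\kappa_{N-1}$.

Let $\psi\in C^\infty(\overline\Omega)$ solve
\[
-\Delta\psi=1\quad\text{in }\Omega,\qquad\psi=\tfrac{N-2}2\,\bar\kappa\quad\text{on }\partial\Omega .
\]
With $\hat A_t$ from \eqref{pull}, put $\varrho_t=1+t\psi$ and $A_t=\varrho_t^2\hat A_t$. Then
\[
A_t=I+tB+O(t^2),\qquad B=(2\psi+\dv X)I-DX-(DX)^T .
\]
On $\partial\Omega$ the eigenvalues of $B$ are $0$ and $2(\kappa_i-\bar\kappa)$. Hence $|B|\leq2\delta<\alpha d_0$ there. By continuity, (a) holds for some compact $K$.

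Let $u$ be a large solution and $\tilde u=u\circ\Phi_t$. For small $t$ we have $\dv(\hat A_t\nabla\varrho_t)=-t+O(t^2)\leq0$. Therefore, by \eqref{pull} and \eqref{X},
\[
\dv\Big(A_t\nabla\frac{\tilde u}{\varrho_t}\Big)
=\varrho_t\dv(\hat A_t\nabla\tilde u)-\tilde u\dv(\hat A_t\nabla\varrho_t)
\geq(1-Ct)\,H\Big(\frac{\tilde u}{\varrho_t}\Big)^p .
\]
So $w_t=(1-Ct)^{1/(p-1)}\tilde u/\varrho_t$ satisfies (b) and (c), with $m(t)$ of the form \eqref{mt}:
\[
t\,m(t)=C+\frac{4\gamma}{p-1}\ln\ln\frac4t .
\]
Since $4p+11\leq15p$, we have $(4p+11)\alpha\frac{4\gamma}{p-1}\leq1$. Thus (d) holds, and $u=u_{\min}$.
\end{proof}

\section{Sharpness of the iterated logarithm condition for uniqueness}

We now prove Theorem \ref{T1}(ii). Its hypothesis implies $\delta>0$, so $N\geq3$. Let $u_j$, $j\in\mathbb N$, be the solution of \eqref{eq} equal to $e^j-1$ on $\partial\Omega$, so that $u_j\uparrow u_{\min}$. Let $u_{\max}$ be the decreasing limit of the minimal large solutions in $\Omega_{1/j}$. It lies above every continuous subsolution in $\Omega$, and in particular it is large. We shall construct $H$ with $u_{\max}\neq u_{\min}$.

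The potential will be extremely small in a thin fin which stands perpendicular to $\partial\Omega$ and shrinks to a non-umbilic point. Because two principal curvatures differ, a singularity at the tip is carried along the fin at a positive depth. Bounded boundary data reach this depth too weakly to produce it. The singular solution is built as a Gaussian beam, by the parabolic equation method of diffraction theory \cite{BB}. The influence of the boundary is estimated by a barrier of the type used by Petrovskii \cite{Pe} for the heat equation, and this is where the iterated logarithm enters.

\medskip\noindent\textbf{Coordinates.}
Choose $z_0\in\partial\Omega$ and orthonormal principal directions $e_1,\dots,e_{N-1}$ at $z_0$, with curvatures $\kappa_i$ such that $\kappa_1-\kappa_2=\delta$. Let $(s,y,w)\in\R\times\R\times\R^{N-3}$ be Fermi coordinates on $\partial\Omega$ along the geodesic leaving $z_0$ in the direction $e_1$. Here $s$ is arc length, $y$ corresponds to $e_2$, and $w=(w_3,\dots,w_{N-1})$ is absent if $N=3$. Let $t=d(x)$.

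The Euclidean metric is $dt^2+g_t$, where $g_t=g_0-2t\,\mathrm{II}+O(t^2)$ and
\[
g_0=I+O(y^2+|w|^2),\qquad \mathrm{II}=\operatorname{diag}(\kappa_i)+O(|s|+|y|+|w|).
\]
Hence, in a region $t+|y|+|w|\leq Cs^2$, $s>0$,
\begin{equation}\label{lap}
\begin{split}
\Delta={}&\partial_t^2+(1+2\kappa_1t)\partial_s^2+(1+2\kappa_2t)\partial_y^2+\sum_{i\geq3}(1+2\kappa_it)\partial_{w_i}^2\\
&+O(s^3)\,\partial'^2+O(1)\,\partial'+O(1)\,\partial_t ,
\end{split}
\end{equation}
where $\partial'$ stands for derivatives in $(s,y,w)$.

Put $n=N-2$, $\mu=32+\frac{40}{p-1}$ and $\tau=\ln\frac1s$. Introduce the following functions of small $s>0$:
\[
M=\frac{4\mu}{\delta^2}\,\frac{\ln\tau}{s^2},\qquad k=-M',\qquad
\theta=\int_0^s\frac{ds}{2k},\qquad T=\delta\int_0^s\frac Mk\,ds,\qquad a=\delta M .
\]
Let $b$ be a fixed primitive of $a^2/(2k)$. As $s\to0$,
\begin{equation}\label{asy}
\begin{gathered}
k\sim\frac{8\mu}{\delta^2}\frac{\ln\tau}{s^3},\qquad k^{(i)}=O(ks^{-i}),\qquad\theta\sim\frac s{8k},\qquad T\sim\frac{\delta s^2}4,\\
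aT\sim\frac{T^2}{4\theta}\sim\mu\ln\tau,\qquad b=O(\tau\ln\tau).
\end{gathered}
\end{equation}
With $\rho=k(s)y$, the fin is
\[
Q=\{0<s<s_0,\ \ |\rho|<\pi/2,\ \ |w|<T,\ \ 0<t<2T\}.
\]
All estimates below hold in $\overline Q\cap\Omega$ when $s_0$ is small enough. In particular, $t\leq\delta s^2$ there. We write $O_*(s^j)$ for a quantity bounded in absolute value by $Cs^j(\ln\tau)^C$, with $C$ independent of $s_0$.

\medskip\noindent\textbf{Reduction to a parabolic operator.}
Put
\[
E=\exp\big(M+\tfrac12k'y^2\big),\qquad \phi_0=\cos\rho,\qquad\phi_1=\cos\rho+s^{5/2}(3-\rho^2),
\]
\[
\mathcal P=-2k\,\partial_s+\partial_t^2+\Delta_w+2\delta k^2t .
\]
Note that $\phi_1\geq\phi_0+\frac12s^{5/2}$.

\begin{lemma}\label{L41}
Let $F(s,w,t)>0$ satisfy $\partial_s^i\partial_w^jF=O_*(s^{-i-2|j|})F$ for $i+|j|\leq2$. Then, for $\sigma\in\{0,1\}$,
\begin{equation}\label{red}
\Delta(EF\phi_\sigma)=E\phi_\sigma\big(\mathcal PF+O(|F_t|)\big)+EF\big(\sigma s^{5/2}k^2(1-\rho^2)+O_*(s^{-3})\big).
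\end{equation}
For $\sigma=1$ the last bracket satisfies
\begin{equation}\label{wall}
s^{5/2}k^2(1-\rho^2)+O_*(s^{-3})\leq\tfrac12s^{-4}\tau^{-1}\phi_1-s^{-7/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\phi=\phi_\sigma$ and $U=EF\phi$. Since $|y|\leq\pi/(2k)$, we have $k'y=O(s^{-1})$, $k''y=O(s^{-2})$ and $k''y^2=O(k^{-1}s^{-2})$. Differentiation gives
\begin{align*}
\partial_s^2U&=EF\Big[\Big(k^2-k'-2k\frac{F_s}F\Big)\phi-2kk'y\,\phi_\rho+O_*(s^{-2})\Big],\\
\partial_y^2U&=EF\big[k'\phi+2kk'y\,\phi_\rho+k^2\phi_{\rho\rho}+O_*(s^{-2})\big].
\end{align*}
Moreover $\phi_{\rho\rho}+\phi=\sigma s^{5/2}(1-\rho^2)$. In the sum, the terms containing $k'$ cancel:
\[
(\partial_s^2+\partial_y^2)U=-2kE\phi F_s+EF\big[\sigma s^{5/2}k^2(1-\rho^2)+O_*(s^{-2})\big].
\]
The same formulas show that $\partial_s^2U$ and $-\partial_y^2U$ are both of the form $EF[k^2\phi+O_*(s^{-4})]$. As $t=O(s^2)$, it follows that
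\[
2t(\kappa_1\partial_s^2+\kappa_2\partial_y^2)U=EF\big[2\delta k^2t\,\phi+O_*(s^{-2})\big].
\]
Next, $(\partial_t^2+\Delta_w)U=E\phi(\partial_t^2+\Delta_w)F$ and $\partial_tU=E\phi F_t$. The remaining terms of \eqref{lap} are $O_*(s^{-3})EF$, because
\[
t\,\partial_w^2U=O_*(s^{-2})EF,\qquad\partial'U=O_*(s^{-3})EF,\qquad\partial'^2U=O_*(s^{-6})EF .
\]
This proves \eqref{red}.

If $|\rho|\geq\frac54$, then $1-\rho^2\leq-\frac12$, and \eqref{wall} follows from $ks^3\to\infty$. If $|\rho|\leq\frac54$, then $\phi_1\geq\cos\frac54>0$, while the left-hand side of \eqref{wall} is $O_*(s^{-7/2})$.
\end{proof}

\noindent\textbf{The beam and the barrier.}
Define
\[
\xi=(t-T,w)\in\R^n,\qquad R=\frac{|\xi|^2}{4\theta},\qquad z=\theta^{-n/2}e^{\,b-at-R},\qquad \zeta=\tau^{-1}+\tau^{-3}e^{R/2},
\]
\[
V=Ez\phi_0,\qquad Z=Ez\zeta\phi_1 .
\]

\begin{lemma}\label{L42}
In $Q$ we have $-\Delta Z\geq\frac12s^{-4}\tau^{-1}Z+|\Delta V|$.
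\end{lemma}

\begin{proof}
Use $\theta$ as a variable in place of $s$. Then $2k\partial_s=\partial_\theta$, and
\[
a_\theta=-2\delta k^2,\qquad T_\theta=2a,\qquad b_\theta=a^2 .
\]
Since $\theta^{-n/2}e^{-R}$ solves the heat equation in $(\theta,\xi)$, these relations give $\mathcal Pz=0$. Regarding $\zeta$ as a function of $(\theta,\xi)$, we then obtain
\[
\frac{\mathcal P(z\zeta)}z=-\zeta_\theta+\Delta_\xi\zeta-\frac\xi\theta\cdot\nabla_\xi\zeta
=-\frac{2k}s\big(\tau^{-2}+3\tau^{-4}e^{R/2}\big)+\frac{n-R}{4\theta}\,\tau^{-3}e^{R/2}.
\]
The first term on the right is at most $-\frac{2k}{s\tau}\zeta$. By \eqref{asy}, the second is at most $\frac{Ck}{s\tau^3}\leq\frac{k}{s\tau}\zeta$. Hence
\[
\mathcal P(z\zeta)\leq-s^{-4}\tau^{-1}z\zeta .
\]
By \eqref{asy}, both $F=z$ and $F=z\zeta$ satisfy the hypothesis of Lemma \ref{L41}, and $F_t=O_*(s^{-2})F$. Therefore $\Delta V=O_*(s^{-3})Ez$, and by \eqref{wall}
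\[
-\Delta Z\geq\tfrac12s^{-4}\tau^{-1}Z+s^{-7/2}\zeta Ez .
\]
Since $\zeta\geq\tau^{-1}$, the last term dominates $|\Delta V|$.
\end{proof}

We also need a majorant of $z$ which does not depend on $t$. Put
\[
Y=\theta^{-n/2}\tau^{-2\mu/3}\exp\Big(b-\frac{|w|^2}{4\theta}\Big).
\]
For $t=\eta T$ with $0\leq\eta\leq2$, relations \eqref{asy} give
\begin{align*}
at+\frac{(t-T)^2}{4\theta}&=\big(\eta+(1-\eta)^2+o(1)\big)\mu\ln\tau,\\
at+\frac{(t-T)^2}{8\theta}&=\big(\eta+\tfrac12(1-\eta)^2+o(1)\big)\mu\ln\tau .
\end{align*}
We have $\eta+(1-\eta)^2\geq\frac34>\frac23$ for all $\eta$. At $\eta=\frac14$ we have $\eta+\frac12(1-\eta)^2=\frac{17}{32}<\frac23-\frac18$. Since $\frac\mu8-3=1+\frac5{p-1}$, we conclude that
\begin{equation}\label{Y}
z\leq Y\quad\text{in }Q,\qquad z\zeta\geq\tau^{1+\frac5{p-1}}\,Y\quad\text{for }t=T/4 .
\end{equation}

\medskip\noindent\textbf{The potential.}
Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[\frac34,\infty)$. In $Q$ put
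\[
\Theta_0=(s^6\tau^3)^{\frac1{p-1}}EY,\qquad
\Theta=\Theta_0\,\phi_0\;\chi\Big(\frac s{s_0}\Big)\chi\Big(\frac tT-1\Big)\chi\Big(\frac{|w|}T\Big)\Big(1-\chi\Big(\frac{\phi_0}{s^3}\Big)\Big).
\]
The function $\Theta$ vanishes near $\partial Q\cap\Omega$, and we extend it by zero. Let $\bar d\in C^\infty(\Omega)$ be positive and equal to $d$ in a neighbourhood of $\partial\Omega$ containing $\overline Q$. Define
\begin{equation}\label{H}
H=\bar d\,(1+\Theta)^{1-p}.
\end{equation}
This potential is smooth and positive in $\Omega$, and it tends to zero at $\partial\Omega$. Since $\Theta$ depends on $t$ only through the nonincreasing factor $\chi(t/T-1)$, we have $H\in\mathcal M(\Omega)$.

Introduce one more function in $Q$,
\[
S=\tau^{\frac5{p-1}}\,(T/t)^{\frac3{p-1}}\,EY\phi_1 .
\]
By \eqref{asy}, the logarithms of $\Theta_0\phi_1$, $Z$ and $t^{3/(p-1)}S$ are all equal to $M+O(\tau\ln\tau)$. Thus
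\begin{equation}\label{size}
e^{M/2}\ \leq\ \Theta_0\phi_1,\ \ Z,\ \ t^{\frac3{p-1}}S\ \leq\ e^{3M/2},\qquad\text{and so}\quad 1+\Theta\leq2\Theta_0\phi_1 .
\end{equation}
Let us check \eqref{ll}. Outside $Q$ it is obvious. In $Q$ we have $s\geq\sqrt{t/\delta}$, and $M$ is decreasing. Hence $M(s)\leq\frac{4\mu}{\delta t}\ln\ln\frac1t$ for small $t$. By \eqref{size},
\[
\ln\frac1H\leq\ln\frac1t+(p-1)\Big(\ln2+\frac32M\Big)\leq\frac{8(p-1)\mu}{\delta t}\ln\ln\frac1t .
\]
Since $8(p-1)\mu=256p+64\leq320p\leq\gamma\delta$, condition \eqref{ll} holds.

\begin{lemma}\label{L43}
For the potential \eqref{H}, $u_{\min}\leq CZ$ in $Q'=Q\cap\{t>T/4\}$.
\end{lemma}

\begin{proof}
First we show that $S$ is a supersolution of \eqref{eq} in $Q$. Apply Lemma \ref{L41} with $F=S/(E\phi_1)$. Since $s^{-4}\leq\delta^2t^{-2}$, we have $|\mathcal PF|+|F_t|=O_*(1)\,t^{-2}F$. Together with \eqref{wall}, this gives $\Delta S\leq\tau t^{-2}S$. On the other hand, by \eqref{size},
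\[
HS^{p-1}\geq2^{1-p}\,t\,\Big(\frac S{\Theta_0\phi_1}\Big)^{p-1}=2^{1-p}\Big(\frac T{s^2}\Big)^3\frac{\tau^2}{t^2}\geq\frac\tau{t^2}.
\]
So $CS$ is a supersolution for every $C\geq1$.

Let $x\in\partial Q\cap\Omega$ have coordinates $(s,y,w,t)$. For a small $c>0$ independent of $x$, the cut-off factors make $\Theta$ vanish in the ball of radius $cts^5$ about $x$. In this ball $H\geq t/2$. By \eqref{KO},
\begin{equation}\label{side}
u_j\leq C(t^3s^{10})^{-\frac1{p-1}}\quad\text{on }\partial Q\cap\Omega,
\end{equation}
with $C$ independent of $j$. By \eqref{size}, the right-hand side is at most $CS$. At the other points of $\partial Q$ we have $t=0$; there $S\to\infty$, while $u_j$ is bounded. The comparison principle gives $u_j\leq CS$ in $Q$, uniformly in $j$.

Now consider $Q'$. On $\{t=T/4\}$ we have $S\leq Z$ by \eqref{Y}. On $\partial Q'\cap\partial Q\cap\Omega$, estimates \eqref{side} and \eqref{size} give $u_j\leq CZ$. The only remaining point of $\partial Q'$ is $z_0$, where $Z\to\infty$. Since $u_j$ is bounded and subharmonic and $Z$ is superharmonic, $u_j\leq CZ$ in $Q'$. Let $j\to\infty$.
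\end{proof}

\begin{lemma}\label{L44}
For the potential \eqref{H}, $u_{\max}\geq V-C_1Z$ in $Q$, where $C_1=\ln(2/s_0)\geq1$.
\end{lemma}

\begin{proof}
Let $Q^+=\{x\in Q:V>C_1Z\}$. We have $V/Z=\phi_0/(\zeta\phi_1)\leq1/\zeta\leq\tau$. Hence at points of $Q^+$
\[
s<s_0/2,\qquad\phi_0>\zeta\phi_1\geq\frac{s^{5/2}}{2\tau}\geq s^3,\qquad\zeta<1 .
\]
The last inequality gives $R<6\ln\tau$. By \eqref{asy} and $\mu>32$, this implies $|\xi|<T/2$. So the closure of $Q^+$ does not meet $\partial Q\cap\Omega$, and $\Theta=\Theta_0\phi_0$ in $Q^+$. Using $z\leq Y$, we get in $Q^+$
\[
HV^{p-1}\leq t\,s^{-6}\tau^{-3}\leq\tfrac12s^{-4}\tau^{-2}.
\]
Lemma \ref{L42} and the inequality $Z\geq V/\tau$ now give, in $Q^+$,
\[
\Delta(V-C_1Z)\geq\tfrac12s^{-4}\tau^{-1}Z\geq\tfrac12s^{-4}\tau^{-2}V\geq HV^p\geq H(V-C_1Z)^p .
\]
Thus $(V-C_1Z)_+$, extended by zero, is a locally Lipschitz subsolution of \eqref{eq} in $\Omega$. It therefore lies below $u_{\max}$.
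\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(ii)}]
On the curve $y=0$, $w=0$, $t=T(s)$ we have $Z\leq4V/\tau$. By Lemmas \ref{L43} and \ref{L44}, $u_{\max}/u_{\min}\to\infty$ along this curve as $s\to0$.

Fix $x_0$ with $u_{\min}(x_0)<u_{\max}(x_0)$ and any number $c$ between these values. Solve \eqref{eq} in $\Omega_{1/j}$ with boundary data $(1-\sigma)u_{\min}+\sigma u_{\max}$, $\sigma\in[0,1]$. The solution lies between $u_{\min}$ and $u_{\max}$ and depends continuously on $\sigma$. So it takes the value $c$ at $x_0$ for some $\sigma=\sigma_j$. A subsequence of these solutions converges to a large solution with $u(x_0)=c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
For $N\geq3$, a closed connected hypersurface whose points are all umbilic is a sphere. So if some component of $\partial\Omega$ is not a sphere, then $\delta>0$, and Theorem \ref{T1}(ii) applies with large $\gamma$.

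For the converse we use the classical dilation argument (cf.\ \cite{Is}). Let $u$ and $\tilde u$ be large solutions. Let $\Sigma$ be a component of $\partial\Omega$, and place the origin at its centre. Take $\lambda$ close to $1$ with $\lambda\Sigma\subset\Omega$. By the monotonicity of $H$, the function $\lambda^{2/(p-1)}u(\lambda x)$ is a bounded subsolution in a fixed collar of $\Sigma$. On the boundary of the collar inside $\Omega$, it is at most a constant $C$ independent of $\lambda$. Hence it lies below the supersolution $\tilde u+C$.

Letting $\lambda\to1$ for each component, we get $u\leq\tilde u+C$ near $\partial\Omega$. So for every $\varepsilon>0$ the supersolution $(1+\varepsilon)\tilde u$ exceeds $u$ near $\partial\Omega$, and therefore in $\Omega$. Thus $u\leq\tilde u$, and by symmetry $u=\tilde u$.
\end{proof}

\begin{remark}\label{R4}
Here is the example announced in Remark \ref{R2}. Let $\Omega$ be smooth, $N\geq2$ and $0\in\partial\Omega$. Take circular cones $\Gamma_1\subset\dots\subset\Gamma_4$ with vertex $0$, axis $\mathbf n(0)$ and strictly increasing apertures. Let $P_i$ be a positive harmonic function in $\Gamma_i$ which vanishes on $\partial\Gamma_i\setminus\{0\}$ and is homogeneous of degree $-\sigma_i<0$. Choose the apertures and $r<\frac12$ so small that $\sigma_1>\sigma_4>\frac3{p-1}$, $\sigma_1>1$, and $d\geq|x|/2$ in $\Gamma_4\cap B_{2r}\subset\Omega$.

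Let $\eta:\Omega\to[0,1]$ be continuous, equal to $1$ in $\Gamma_1\cap B_r$ and to $0$ outside $\Gamma_2\cap B_{2r}$. With $\alpha=2p\sigma_1$, put
\[
H=d\,\big(1-\eta+\eta|x|^{\alpha-1}\big).
\]
Then $d^\alpha\leq H\leq d$ near $\partial\Omega$. So \eqref{hom} and \eqref{dini} hold there with $\omega(s)=\sqrt s$.

By \eqref{KO}, $u_j\leq C|x|^{-3/(p-1)}\leq CP_4$ on $\partial(\Gamma_3\cap B_r)\setminus\{0\}$. As $u_j$ is bounded and subharmonic, we get $u_{\min}\leq CP_4$ in $\Gamma_3\cap B_r$. On the other hand, in $\Gamma_1\cap B_r$ we have $HP_1^{2p}\leq C$ and, by homogeneity and Hopf's lemma, $\Delta P_1^2=2|\nabla P_1|^2\geq c>0$. Hence $c'(P_1^2-C')_+$, extended by zero, is a subsolution in $\Omega$ for small $c'$ and large $C'$. Since $2\sigma_1>\sigma_4$, it follows that $u_{\max}\neq u_{\min}$.
\end{remark}

\end{document}
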